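\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\lcm}{lcm}

\title[Distinct consecutive products with the fewest omissions]{Distinct Consecutive Products with the Fewest Omissions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how few integers need be omitted from a sequence whose consecutive blocks have distinct products. We construct such a sequence whose block products cover all but $X^{o(1)}$ integers up to $X$. It omits $X^{1/2}+X^{1/3}+X^{1/5}-X^{1/6}+\cdots$ integers up to $X$, which is the number of perfect powers, with an error $X^{o(1)}$. This is optimal, and it sharpens Chojecki's density-one solution of a problem of Erd\H{o}s and Graham. The Pila--Wilkie method for the gamma function controls wide collisions, and the Bilu--Tichy theorem controls narrow ones.
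\end{abstract}

\maketitle

\section{Introduction}

A \emph{block} of $A\subseteq\N$ is a nonempty finite set of consecutive terms of the increasing enumeration of $A$. Write $\Pi(B)$ for the product of the elements of $B$. Erd\H{o}s and Graham \cite[p.~84]{ErdosGraham} asked for a set of density one on whose blocks $\Pi$ is injective, and Chojecki \cite{Chojecki} recently constructed one. His proof bounds the number of omitted integers up to $X$ by $O(X(\log X)^{-D})$ for fixed large $D$, the limitation coming from long gaps between primes. We know of no better earlier bound. Here we find the true order of magnitude, together with all lower-order terms of power size.

Let $\cP(X)$ be the number of perfect powers in $[1,X]$, including $1$, so that
\[
 \cP(X)=-\sum_{2\leq j\leq\log_2X}\mu(j)X^{1/j}+O(\log X)
 =X^{1/2}+X^{1/3}+X^{1/5}-X^{1/6}+\cdots .
\]

\begin{theorem}\label{thm:main}
There is a set $A\subseteq\N$ whose blocks have distinct products and such that, for every $\eps>0$, all but $O_\eps(X^\eps)$ positive integers up to $X$ are products of blocks of $A$. For this set,
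\[
 |[1,X]\setminus A|=\cP(X)+O_\eps(X^\eps).
\]
\end{theorem}

The next result shows that no term of this expansion can be lowered.

\begin{theorem}\label{thm:lower}
Suppose that the blocks of $A\subseteq\N\setminus\{1\}$ have distinct products. Then
\[
 |[1,X]\setminus A|\geq X^{1/2}+|A\cap[1,X^{1/3}]|-O(\log^2X)
\]
for all $X\geq2$, and $|[1,X]\setminus A|\geq\cP(X)-(\log_2X)^2$ for arbitrarily large $X$.
\end{theorem}

\begin{corollary}\label{cor:finite}
The largest subset of $\{1,\ldots,n\}$ whose blocks have distinct products has $n-n^{1/2}+O_\eps(n^\eps)$ elements.
\end{corollary}

The exceptional set in Theorem~\ref{thm:main} cannot be reduced to $\{1\}$. That would force $A$ to begin $2,3,4,5,7,8,9,10,11,13,14,15,16$, and $3\cdot4\cdot5\cdot7\cdot8=14\cdot15\cdot16$. We do not know whether it can be finite.

We rely on three external results. First, the restriction of $\Gamma$ to $(0,\infty)$ is definable in an o-minimal expansion of the real field \cite{DS}, to which the word ``definable'' will refer. In this structure we use the main lemma of Pila and Wilkie \cite{PW}; see also \cite[Theorems~1.2 and~1.3]{BD}.
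\begin{enumerate}
\item[(PW)] Given a definable family of subsets of $\R^k$ with empty interior and $\eps>0$, there is $d$ such that, for all $X\geq2$, the integer points in $[1,X]^k$ of any member lie on at most $dX^\eps$ hypersurfaces of degree at most $d$.
\end{enumerate}
(The statement for bounded sets gives this form after inverting the coordinates.) Second, we use a weak form of the theorem of Bombieri and Pila \cite{BP}.
\begin{enumerate}
\item[(BP)] An absolutely irreducible real plane curve of degree $d\geq2$ has $O_d(\ell^{2/3})$ integer points in any square of side $\ell\geq1$.
\end{enumerate}
Third, we use the case of coprime degrees of the theorem of Bilu and Tichy \cite[Theorem~1.1]{BT}. Here $D_m$ is the Dickson polynomial, defined by $D_m(\xi+\alpha/\xi,\alpha)=\xi^m+(\alpha/\xi)^m$.
\begin{enumerate}
\item[(BT)] Let $u,v\in\Q[x]$ have coprime degrees at least $2$, and let $u(x)=v(y)$ have infinitely many integer solutions. Up to order, a common rational linear map on the left, and rational linear changes of the two variables, $(u,v)$ is either $(x^q,\alpha x^pw(x)^q)$ with $0\leq p<q$ and $(p,q)=1$, or $(D_m(x,\alpha^n),D_n(x,\alpha^m))$. Here $\alpha\in\Q^\times$ and $w\in\Q[x]$.
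\end{enumerate}

From \cite{Chojecki} we take the reduction to separated blocks, the absence of primes from the later block, and the strategy of deleting whole intervals and charging deletions to earlier ones at a smaller scale. Our intervals, however, are not prime gaps. They have length $X^{o(1)}$, and their right endpoints are chosen so that they cause no further trouble for a long time.

Throughout, $Y$ is an integer exceeding a sufficiently large absolute constant, and $X\geq2$. Implied constants may depend on $\eps$ and on parameters declared fixed, but never on $Y$ or on the set $S$ introduced below. They are not effective. Intervals are intervals of integers unless the context is real.

\section{The construction and its collisions}

For $S\subseteq\N$ with $1\in S$, define $A(S)$ by examining the integers in increasing order. We include $m$ unless $m\in S$ or $m$ is the product of a block of at least two elements already included. Let $H_j(S)$ be the set of products of $j$-element blocks of $A(S)$, and call the elements of $H(S)=\bigcup_{j\geq2}H_j(S)$ \emph{holes}. Thus
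\begin{equation}\label{eq:complement}
 \N\setminus A(S)=S\cup H(S),
\end{equation}
and every integer outside $S$ is the product of a block. We omit the argument $S$ when it is clear.

A \emph{collision} is a pair $(E,R)$ of blocks with $\max E<\min R$ and $\Pi(E)=\Pi(R)$. Its \emph{height} is $\max R$. Two distinct blocks with equal products yield a collision when their common part is removed. Every collision satisfies $|E|>|R|\geq2$, since no element of $A(S)$ is a hole. We shall repeatedly use the fact that a block is determined by its product and its cardinality.

Call $S$ \emph{admissible} if
\[
 S=[1,Y]\cup[n_1,b_1)\cup\cdots\cup[n_N,b_N),\qquad N\geq0,\quad Y<n_i<b_i,
\]
where
\begin{equation}\label{eq:admissible}
 n_{i+1}>b_i+\log^2n_i\quad(1\leq i<N),\qquad
 |S\cap(Y,X]|\leq X^{1/100}\quad(X\geq Y).
\end{equation}
The intervals $[n_i,b_i)$ are its \emph{cuts}. The \emph{hull} of a block $B$ is $[\min B,\max B]$. A block \emph{crosses} a cut if its hull contains the cut, and a collision crosses a cut if one of its blocks does.

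Let $S$ be admissible, and let $n$ be the least height of a collision of $A(S)$. Call $b>n$ \emph{safe} if $S\cup[n,b)$ is admissible and $A(S\cup[n,b))$ has
\begin{enumerate}
\item[(S1)] no collision of height at most $b+\log^2n$, and
\item[(S2)] no collision of height at most $n^{3/2}$ that crosses $[n,b)$.
\end{enumerate}
The construction starts from $S_0=[1,Y]$. If $A(S_{i-1})$ has no collision, it stops. Otherwise we let $n_i$ be the least height of a collision, let $b_i$ be the least safe integer, and put $S_i=S_{i-1}\cup[n_i,b_i)$. We shall prove that safe integers exist and that the cuts contain only $X^{o(1)}$ integers up to $X$.

For a block $B$, let $\omega(B)$ be the number of integers in its hull that are missing from $B$. Let $\kappa(B)$ be the number of maximal intervals contained in $B$.

\begin{lemma}[Holes and stability]\label{lem:holes}
Let $S$ be admissible.
\begin{enumerate}
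\item For $j\geq2$, any two elements $m<m'$ of $H_j$ satisfy $m'-m\geq m^{1/2}$. The set $H_j\cap[1,X]$ has at most $X^{1/j}$ elements, and is empty for $j>\log_2X$.
\item A block $B$ with largest element $z$ satisfies
\[
 \omega(B)\ll z^{1/100}+|B|z^{-1/2}\log z,\qquad
 \kappa(B)\ll\log z+\frac{|B|}{\log^2z}.
\]
\item Consecutive elements $a<a'$ of $A(S)$ satisfy $a'\leq2a$. If an admissible $S'$ agrees with $S$ below $n$, then $H_j(S')$ agrees with $H_j(S)$ below $n^2/2$ for all $j\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $j$-element block with product $m$ has least element $a\leq m^{1/j}$. Shifting it one place to the right multiplies its product by at least $1+1/a$. This gives (1). It follows that an interval of $\ell$ positive integers ending at $z$ contains
\begin{equation}\label{eq:local-holes}
 O\bigl((1+\ell z^{-1/2})\log z\bigr)
\end{equation}
holes. Indeed, we use the spacing if the interval lies in $[z/2,z]$, and the total count otherwise.

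Apply \eqref{eq:local-holes} with $\ell=|B|+\omega(B)$ and add the contribution of the cuts from \eqref{eq:admissible}. Since $z>Y$, the term $\omega(B)z^{-1/2}\log z$ can be absorbed. This proves the bound for $\omega(B)$, and shows that the hull contains $O((1+|B|z^{-1/2})\log z)$ holes. To bound $\kappa(B)$ it remains to count the cuts crossed. If $\min B<z/2$, then $|B|\gg z$ and there are at most $z^{1/100}$ of them. Otherwise, by \eqref{eq:admissible} and \eqref{eq:local-holes}, there are $\gg\log^2z$ elements of $B$ between any two of them. This proves (2).

The first assertion of (3) is (2) for $B=\{a,a'\}$. Hence a block with at least two elements and product below $n^2/2$ lies below $n$, where $A(S)$ and $A(S')$ agree.
\end{proof}

Call a block $B\subseteq[1,X]$ \emph{$X$-tame} if either $\max B\leq\log^7X$, or its hull contains at most one element of each $H_j$, $j\geq2$. The next proof uses two classical devices of Erd\H{o}s: comparing the powers of $2$ on the two sides of a factorial equation, and setting aside the term most divisible by a given prime (see \cite{Habsieger} and \cite{ES}, respectively).

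\begin{lemma}[Size of a collision]\label{lem:size}
Let $S$ be admissible and let $(E,R)$ be a collision of height $y$. Then $R\subseteq[y/2,y]$ and $|E|\leq y^{2/5}$, and either $|E|<\log^3y$ or $\max E\geq y^{0.98}$. Both blocks are $X$-tame for every $X\geq y$.
\end{lemma}

\begin{proof}
Put $r=|E|$, $s=|R|$ and $x=\max E$. No prime belongs to $R$, because it could not divide $\Pi(E)$. Primes are not holes, so the hull of $R$ contains at most $y^{1/100}$ primes. By the prime number theorem its length is $o(y)$ as $Y\to\infty$. In particular $R\subseteq[y/2,y]$ and $s=o(y)$.

The product of $\ell$ consecutive integers in $[1,z]$ has $2$-adic valuation $\ell+O(\log z)$. Therefore
\begin{equation}\label{eq:two-adic}
 r-s\ll\kappa(E)\log x+\kappa(R)\log y.
\end{equation}
Lemma~\ref{lem:holes}(2) bounds the right side by $O(\log^2y+r/\log Y)$. If $r\geq\log^3y$, it follows that $s\geq0.99r$, and then $x^r\geq(y/2)^s$ gives $x\geq y^{0.98}$.

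Suppose that $r>y^{2/5}$. Lemma~\ref{lem:holes}(2) now gives $\omega(E),\omega(R)\ll ry^{-0.39}$. Since $\kappa\leq\omega+1$, \eqref{eq:two-adic} gives $r-s\ll sy^{-0.39}\log y$. Thus both hulls have at most $m$ elements, for an integer
\[
 m=s\bigl(1+O(y^{-0.39}\log y)\bigr).
\]
Also $\min R\leq x^{r/s}\leq xy^{(r-s)/s}$, whence $\min R-x\ll y^{0.62}$. All differences between an element of $R$ and an element of $E$ therefore lie in an interval $(D-2m,D]$ with $2m\leq D\ll s+y^{0.62}$.

Fix a prime $p$. For $B\in\{E,R\}$ let $a_B$ be the largest valuation $v_p$ of an element of $B$. At most $\lfloor m/p^j\rfloor+1$ elements of $B$ are divisible by $p^j$, so $v_p(\Pi(B))\leq v_p(m!)+a_B$. Put $a=\min(a_E,a_R)$. Then $p^a$ divides an element of $(D-2m,D]$. Each $j\leq a$ with $p^j>2m$ consequently contributes $1$ to Legendre's formula for $v_p\binom D{2m}$. Since $\Pi(E)=\Pi(R)$, we conclude that
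\[
 \Pi(R)\ \Big|\ m!\binom D{2m}\lcm(1,\ldots,2m).
\]
By Chebyshev's estimate, $(y/2)^s\leq(CD^2/m)^m$ for an absolute $C$. As $(y/2)^{s/m}\gg y$, this gives
\[
 y\ll D^2/m\ll s+y^{0.84},
\]
contrary to $s=o(y)$. Hence $r\leq y^{2/5}$.

Finally, let $B\in\{E,R\}$ have largest element $z>\log^7X$. In every case the bounds just proved give $|B|\leq z^{3/7}$. Its hull then has length $O(z^{3/7})$, and Lemma~\ref{lem:holes}(1) shows that $B$ is $X$-tame.
\end{proof}

\section{Uniform counting of wide blocks}

A product over a union of boundedly many intervals is a quotient of values of $\Gamma$. The main difficulty in counting integer points on the resulting hypersurfaces is that they contain many algebraic curves. We show that only curves of bounded degree matter, and that along such a curve the moving endpoints must nearly cancel.

The first lemma is a variant of Pila's refinement \cite{Pila} of the counting theorem. Its proof is the induction of \cite{PW,BD}, in which we keep track of degrees and of constant coordinates.

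\begin{lemma}[Covering by arcs]\label{lem:arcs}
Let $(Z_c)$ be a definable family of subsets of $\R^k$ with empty interior, and let $\eps>0$. There is $d$ such that, for all $c$ and $X$, some set $T\subset\R$ with $|T|\leq dX^\eps$ has the following property. For each integer point $z\in Z_c\cap[1,X]^k$ there is a real-analytic map $\gamma:(-1,1)\to Z_c$, possibly constant, such that $\gamma(0)=z$, the image of $\gamma$ lies on an algebraic curve of degree at most $d$, and every constant coordinate of $\gamma$ has its value in $T$.
\end{lemma}

\begin{proof}
We use induction on an upper bound $m<k$ for the dimensions of the $Z_c$. For $m=0$ their cardinalities are uniformly bounded, and constant maps suffice.

Let $m\geq1$. Apply (PW), with exponent $\eps/(2\binom k{m+1})$, to the projection of $Z_c$ on each set of $m+1$ coordinates. Choosing one hypersurface for each projection, we cover the integer points by $O(X^{\eps/2})$ real algebraic sets $V$. These have dimension at most $m$ and belong to a fixed semialgebraic family. An analytic cell decomposition of that family splits each $V$ into boundedly many semialgebraic analytic cells.

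For each such cell $C$ of dimension $m$, put into $T$ the values of the coordinates that are constant on $C$. The cell is the graph of an analytic map over a connected open subset of an $m$-dimensional coordinate subspace. Suppose that $z$ is interior to $Z_c\cap C$ relative to $C$. Lift to $C$ a short segment through the projection of $z$, in a generic direction. The resulting arc lies in $Z_c$, and any coordinate that is constant on it is constant on $C$. All these lifts belong to a fixed semialgebraic family of curves, so they lie on algebraic curves of bounded degree.

The points of $Z_c\cap V$ that are not relative interior points of this kind form a set of dimension less than $m$, in a definable family with parameters $(c,V)$. Apply the induction hypothesis to this family with exponent $\eps/2$, and add the resulting sets to $T$.
\end{proof}

\begin{lemma}[Gamma identities on curves]\label{lem:gamma}
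Fix $k$ and $d$. Let $z_1,\ldots,z_k\in\N$ and $\sigma_1,\ldots,\sigma_k\in\{\pm1\}$. Let $w_1,\ldots,w_k$ be nonconstant real-analytic functions on $(-1,1)$ that vanish at $0$, with $(w_1,\ldots,w_k)$ lying on an algebraic curve of degree at most $d$. If $\prod_i\Gamma(z_i+w_i)^{\sigma_i}$ is constant near $0$, then
\[
 \sum_{i:\,z_i\leq m}\sigma_i=0
\]
for all but $O_{k,d}(1)$ integers $m$.
\end{lemma}

\begin{proof}
The Zariski closure of the arc is an irreducible curve. Regard the $w_i$ as meromorphic functions on the associated compact Riemann surface $\mathcal C$, and let $\mathcal C^\circ$ be the complement of their poles. Then $|\mathcal C\setminus\mathcal C^\circ|\leq d$, and the gamma identity holds on $\mathcal C^\circ$ by analytic continuation. Let $u_\alpha$ run over the distinct functions among the $w_i$, and put
\[
 M_\alpha=\Bigl\{m\in\Z:\sum_{i:\,w_i=u_\alpha,\ z_i\leq m}\sigma_i\neq0\Bigr\}\subseteq\N.
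\]
This is a union of at most $k$ intervals, and it suffices to bound its size. The zeros and poles of $\prod_{w_i=u_\alpha}\Gamma(z_i+u)^{\sigma_i}$ are exactly the points $u=-m$ with $m\in M_\alpha$. Hence, for $P\in\mathcal C^\circ$,
\begin{equation}\label{eq:cancel}
 -u_\alpha(P)\in M_\alpha\quad\Longrightarrow\quad
 -u_\beta(P)\in M_\beta\ \text{ for some }\beta\neq\alpha.
\end{equation}
The pair $(-u_\alpha,-u_\beta)$ maps $\mathcal C^\circ$ into an irreducible plane curve $C_{\alpha\beta}$ of degree at most $d$ passing through the origin. Either (BP) applies to this curve, or $u_\beta=\lambda u_\alpha$ with $\lambda\neq0,1$.

Suppose first that some $M_\alpha$ is infinite, and let $P_0$ be a pole of the corresponding $u_\alpha$. By changing $\alpha$, we may assume that $\lim_{P\to P_0}|u_\beta/u_\alpha|\leq1$ whenever $M_\beta$ is infinite. Every large prime $m$ lies in $M_\alpha$ and equals $-u_\alpha(P)$ for some $P$ near $P_0$. By \eqref{eq:cancel} there are $\beta\neq\alpha$ and $m'\in M_\beta$ with $(m,m')\in C_{\alpha\beta}$. Moreover $m'\leq2m$, whether or not $M_\beta$ is finite. By (BP), the nonlinear curves account for $O(\ell^{2/3})$ primes $m\leq\ell$. A line $m'=\lambda m$ accounts for finitely many primes. This is clear if $M_\beta$ is finite; otherwise $0<\lambda<1$, and $m$ must be the denominator of $\lambda$. These bounds contradict Chebyshev's lower bound for the number of primes.

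Thus every $M_\alpha$ is finite. Put $\ell=\max_\alpha|M_\alpha|$, assume $\ell\geq1$, and fix $\alpha$. For each $\beta$ with $u_\beta/u_\alpha\in\Q\setminus\Z$, choose a prime dividing the denominator of this ratio. By inclusion--exclusion, at least $2^{-k}|M_\alpha|-O(1)$ elements $m$ of $M_\alpha$ are divisible by none of the chosen primes. All but $d$ of them are values of $-u_\alpha$ on $\mathcal C^\circ$, and so give a point $(m,m')\in C_{\alpha\beta}$ with $\beta\neq\alpha$ and $m'\in M_\beta$. The set $M_\alpha\times M_\beta$ is covered by $k^2$ squares of side $\ell$, so the nonlinear curves account for $O(\ell^{2/3})$ values of $m$. On a line, the slope $m'/m$ must be an integer at least $2$, and $m'$ determines $m$. Therefore
\[
 |M_\alpha|\ll\ell^{2/3}+\sum_{\beta:\,u_\beta/u_\alpha\in\{2,3,\ldots\}}|M_\beta|.
\]
The relation between $\alpha$ and $\beta$ in this sum has no cycles. Iterating at most $k$ times gives $\ell\ll\ell^{2/3}$, so $\ell\ll1$.
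\end{proof}

The \emph{variation} of a function $e:\Z\to\Z$ is $\sum_m|e(m)-e(m-1)|$.

\begin{proposition}[Step functions with a given product]\label{prop:step}
Given $k$ and $\eps>0$, there is $L_0$ such that, for every real $c>0$ and every $X$, some set $T$ of at most $L_0X^\eps$ integers has the following property. If $e:\Z\to\Z$ is supported in $[1,X]$, has variation at most $k$, and satisfies $\prod_{m\geq1}m^{e(m)}=c$, then on every interval disjoint from $T$ the function $e$ is constant with at most $L_0$ exceptions.
\end{proposition}

\begin{proof}
For nonzero $e$ we can write $e(m)=\sum_{i:\,z_i\leq m}\sigma_i$, using at most $k$ integers $z_i\in[1,X+1]$ and signs $\sigma_i$ with sum zero. Then
\[
 \prod_{m\geq1}m^{e(m)}=\prod_i\Gamma(z_i)^{-\sigma_i}.
\]
For each of the boundedly many sign patterns, the level sets of the right side in the positive orthant form a definable family of sets with empty interior. Apply Lemma~\ref{lem:arcs} to these families, and let $T$ consist of the integers in the resulting sets.

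Consider the arc through $(z_i)$. The constant coordinates have $z_i\in T$, so their contribution to $e$ is constant on any interval disjoint from $T$. By Lemma~\ref{lem:gamma}, the contribution of the other coordinates vanishes at all but boundedly many integers.
\end{proof}

\begin{lemma}[Endpoints of wide blocks]\label{lem:endpoints}
For every $\eps>0$ there is an integer $L$ with the following property. If $S$ is admissible with $N$ cuts, then for every $X$ there is a set $T$ with $|T|\ll(N+1)^6X^\eps$ such that, whenever $P,Q,F$ are disjoint $X$-tame blocks with
\[
 \Pi(P)\Pi(Q)=\Pi(F),\qquad \min Q-\max P>L,
\]
each of them that has diameter greater than $L$ has both endpoints in $T$. We allow $P=\varnothing$, in which case the second condition is void. If only blocks crossing no cut are considered, one may take $|T|\ll X^\eps$.
\end{lemma}

\begin{proof}
Put $k=\lceil20/\eps\rceil+1$. Let $\Omega$ consist of the integers up to $X$ that lie in a cut, lie in some $H_j$ with $j>k$, or are holes not exceeding $\log^7X$. By Lemma~\ref{lem:holes}(1), $\Omega$ has $O((N+1)X^{2/k})$ maximal intervals.

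For a tame block $B$, let $\widetilde B$ be obtained by adding to $B$ the elements of $\Omega$ in its hull. The added elements form a consecutive run of maximal intervals of $\Omega$. Thus $\Pi(\widetilde B)/\Pi(B)$ takes $O((N+1)^2X^{4/k})$ values as $B$ varies. By tameness, $\widetilde B$ is the hull of $B$ with at most $k-1$ points removed. The function
\[
 e=\mathbf 1_{\widetilde P}+\mathbf 1_{\widetilde Q}-\mathbf 1_{\widetilde F}
\]
therefore has variation at most $6k$, and $\prod m^{e(m)}$ takes $O((N+1)^6X^{12/k})$ values. Apply Proposition~\ref{prop:step} to each value, with parameters $6k$ and $\eps/4$. Let $T_0$ be the union of the resulting sets, and put $L=\lceil L_0\rceil+k$.

Let $B\in\{P,Q,F\}$ have diameter greater than $L$, let $z$ be one of its endpoints, and let $\sigma$ be the sign with which it occurs in $e$. In $[z-L,z+L]$, the function $e$ equals $\sigma$ at more than $L_0$ points of the hull of $B$. It differs from $\sigma$ at all $L$ points outside that hull; for $B=P$ or $Q$ this uses their separation. Hence $[z-L,z+L]$ meets $T_0$, and we take $T=T_0+[-L,L]$. For the last assertion, leave the cuts out of $\Omega$.
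\end{proof}

\section{Uniform counting of narrow blocks}

Blocks of bounded diameter lead to fixed polynomial equations. To obtain an error $X^\eps$ we must find every infinite family of solutions that can occur.

Call a set of at least two integers \emph{regular} if any two integers missing from its hull differ by exactly $2$. Equivalently, the gaps between neighbouring elements are $1$ or $2$, and any two gaps of size $2$ share an endpoint. A monic polynomial is \emph{regular} if its roots are simple and form a regular set.

\begin{lemma}[Decompositions]\label{lem:decomp}
Let $f=\phi\circ u$ be regular, where $\phi,u\in\Q[x]$ are monic of degrees $h,d\geq2$. After translating $x$ and adding a constant to $u$, one of the following holds:
\begin{enumerate}
\item $u=x^2$, and $f=\prod_{i=1}^h(x^2-i^2)$ or $f=\prod_{i=1}^h(x^2-(i-\frac12)^2)$;
\item $u=x^3-7x$ and $f=(x^2-1)(x^2-4)(x^2-9)$.
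\end{enumerate}
\end{lemma}

\begin{proof}
If $d=2$, the $2h$ roots of $f$ are symmetric. Each noncentral gap is disjoint from its mirror image, so it has size $1$. This gives (1).

Let $d\geq3$. The roots $\beta_1<\cdots<\beta_h$ of $\phi$ are rational and distinct, and each $u-\beta_j$ has $d$ distinct integer roots. All local maxima of $u$ therefore exceed $\beta_h$, and all local minima are below $\beta_1$. For $\beta\in[\beta_1,\beta_h]$, the roots $x_1(\beta)<\cdots<x_d(\beta)$ of $u-\beta$ are real and simple, and they move monotonically through disjoint closed intervals. Thus $g_{ij}=|x_i(\beta_{j+1})-x_i(\beta_j)|$ is a gap between neighbouring roots of $f$. Now $x_i'=1/u'(x_i)$ and
\[
 \frac{|u'(x_1)|}{|u'(x_2)|}=\prod_{i\geq3}\frac{x_i-x_1}{x_i-x_2}>1.
\]
Hence $g_{1j}=1$ and $g_{2j}=2$. Symmetrically, $g_{dj}=1$ and $g_{d-1,j}=2$. Gaps belonging to different indices $i$ share no endpoint, so $d=3$.

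The roots of $u-\beta_j$ and $u-\beta_{j+1}$ are now $p,q+1,w$ and $p+1,q-1,w+1$, in increasing order. The two triples have equal sums of squares, which gives $p+w+1=2q$. Their common sum is then $3q$. So $q$ does not depend on $j$, and $h=2$. After translating to $q=0$ the six roots are symmetric, and regularity forces them to be $\pm1,\pm2,\pm3$. Finally $u-\beta_1=(x+3)(x-1)(x-2)=x^3-7x+6$.
\end{proof}

Equations between polynomials with simple rational roots were studied in general by Hajdu and Tijdeman \cite{HT}. The restrictions on the two kinds of pairs in the next proof are special cases of theirs, and the identity behind family (c) is their Example~1.1. Family (a) is classical. Regularity is what makes a complete list possible.

\begin{proposition}[Nearly equal products]\label{prop:families}
Fix $k$ and $W$. With finitely many exceptions, every pair of regular sets $B,B'\subset\N$ with $k\geq|B|>|B'|$ and $|\Pi(B)-\Pi(B')|\leq W$ has one of the following forms:
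\[
\begin{array}{llll}
\textup{(a)}&B=\{t,t+1,t+2,t+3\},&B'=\{t(t+3),(t+1)(t+2)\},&\Pi(B')=\Pi(B);\\[2pt]
\textup{(b)}&B=\{t\pm1,t\pm2\},&B'=\{t^2-3,t^2-2\},&\Pi(B')=\Pi(B)+2;\\[2pt]
\textup{(c)}&B=\{t\pm1,t\pm2,t\pm3\},&B'=\{t^3-7t\pm1\},&\Pi(B')=\Pi(B)+35.
\end{array}
\]
Moreover, only finitely many regular sets $B'\subset\N$ with $|B'|\leq k$ have a product of the form $t^3-7t$ with $t\in\N$.
\end{proposition}

\begin{proof}
There are finitely many shapes, so it suffices to consider one equation $f(x)=g(y)+c$ with infinitely many solutions in positive integers. Here $g$ is regular and $c\in\Z$. Either $f$ is regular with $\deg f>\deg g$, or $f=x^3-7x$ and $c=0$.

We begin with Runge's method. Put $h=(\deg f,\deg g)$, and let $u,v\in\Q[x]$ be the monic polynomial parts of the expansions at infinity of $f^{1/h}$ and $(g+c)^{1/h}$. Along the solutions, $u(x)-v(y)$ tends to zero and has bounded denominator. Hence $u(x)=v(y)$ for all but finitely many solutions. The degrees of $u$ and $v$ are coprime, so $u(x)-v(y)$ is absolutely irreducible, as is its weighted leading form $x^{\deg u}-y^{\deg v}$. It therefore divides $f(x)-g(y)-c$. Thus $f$ is constant on the fibres of $u$, and
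\[
 f=\phi\circ u,\qquad g+c=\phi\circ v
\]
for a monic $\phi\in\Q[x]$ of degree $h$.

We claim that $u$ or $v$ is linear. Suppose not. Each of $u,v$ differs by a constant from a polynomial with distinct rational roots; for $x^3-7x$ the constant is $6$. In particular their critical points are simple. We also note that \emph{if $u$ or $v$ is a cubic, its critical points are irrational}. Indeed, by Lemma~\ref{lem:decomp}, such a cubic is either regular or equal to $x^3-7x$, up to a translation and an additive constant. A cubic whose roots have gaps $g_1,g_2$ has rational critical points only if $g_1^2+g_1g_2+g_2^2$ is a square, and the values that occur are $3,7,12,21$.

Apply (BT), and suppose first that we obtain a Dickson pair. The roots of $D_m(x,\delta)-\beta$ have the form $x_j=\zeta^j\xi+\delta\zeta^{-j}/\xi$ with $\zeta=e^{2\pi i/m}$, and satisfy $x_{j-1}+x_{j+1}=(\zeta+\zeta^{-1})x_j$. If they are distinct rationals and $m\geq2$, then $m\in\{2,3,4,6\}$. The two degrees are thus $3$ and $n\in\{2,4\}$. But $D_3(x,\alpha^n)=x^3-3\alpha^nx$ has rational critical points, a contradiction.

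For the other kind of pair, simplicity of the critical points forces $q=2$ and $p=1$. One of $u,v$ is then a quadratic, with critical value $\gamma$, and the other is $\gamma+(x-a)w(x)^2$ with $a\in\Q$ and $w\in\Q[x]$ monic. The latter is not a cubic, since it would have a rational critical point. Its degree is therefore at least $5$. Lemma~\ref{lem:decomp} gives $h=1$, so that $f$ is regular, $g$ is quadratic, and
\[
 f(x)-\gamma=(x-a)w(x)^2.
\]
Here $4\gamma\in\Z$, so $4a\in\Z$ by the rational root theorem. Also $\gamma\neq0$, because $f$ has simple roots. At the roots $\rho$ of $f$, the integers $4(\rho-a)=-4\gamma/w(\rho)^2$ equal $\delta m_\rho^2$, with a fixed squarefree integer $\delta$ and distinct $m_\rho\in\N$. For neighbouring roots, $m_\rho^2-m_{\rho'}^2$ divides $8$, which forces $\{m_\rho,m_{\rho'}\}=\{1,3\}$. This is impossible with three or more roots. The claim follows.

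If $f=x^3-7x$, the claim excludes $h=1$. Then $h=3$, $u=x$ and $g=v^3-7v$, which has irrational roots. This contradiction proves the last assertion of the proposition.

Otherwise $v$ is linear and $\phi$ is a translate of $g+c$. Suppose that $h\geq3$. The sum of the squared differences of the roots of a monic polynomial is translation invariant and depends only on its three leading coefficients. So it is the same for $\phi$ and $g$. By Lemma~\ref{lem:decomp}, however, the roots of $\phi$ have gaps $3,5,\ldots$ or $2,4,\ldots$, while those of $g$ have gaps at most $2$. Hence $h=2$, and $B$ has one of the three listed shapes. The corresponding values of $u$ are $t^2+3t+1$, $t^2-\frac52$ and $t^3-7t$. The value of $v$ is the midpoint of $B'$, whose two elements differ by $1$ or $2$. Thus $u(x)=v(y)$ gives (a), (b) or (c).
\end{proof}

Family (b) can produce holes at distance $2$, which is the reason for our definition of regularity. Holes at any other bounded distance are rare.

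\begin{lemma}[Close holes]\label{lem:close}
Fix $W$ and $\eps>0$, and let $S$ be admissible with $N$ cuts. The number $C(X)$ of pairs of holes $m<m'\leq X$ with $m'-m\leq W$ and $m'-m\neq2$ is $O((N+1)X^\eps)$.
\end{lemma}

\begin{proof}
Put $k=\lceil2/\eps\rceil+1$, and enlarge $W$ so that $W\geq2k$. Call a block with at least two elements \emph{bad} if it is not regular or has more than $k$ elements. Let $I(X)$ count the bad blocks with product at most $X$.

Those with more than $k$ elements number $O(X^{1/k}\log X)$. Among the rest, $O(N)$ cross a cut. Each remaining bad block has only holes missing from its hull, and its hull contains a pair counted by $C$. Indeed, either two adjacent integers are missing, or the diameter is at most $2k$ and any pair witnessing irregularity will do. By Lemma~\ref{lem:holes}(3), the block lies in $[1,(2X)^{1/2}]$. Each pair lies in the hulls of $O(1)$ such blocks, so
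\[
 I(X)\ll X^{1/k}\log X+N+C\bigl((2X)^{1/2}\bigr).
\]

Now take a pair counted by $C(X)$ with $m>W^2$, and choose blocks having these two products. Their cardinalities differ, by Lemma~\ref{lem:holes}(1). There are $O(I(X))$ pairs for which one of the blocks is bad. For the others, Proposition~\ref{prop:families} leaves $O(1)$ exceptions and family (c), since the differences $0$ and $2$ are excluded. In family (c), the midpoint $t^3-7t\leq X$ of $B'$ is missing from $A(S)$. Either $B'$ crosses a cut, or this midpoint is the product of a block with at least two elements. By the last assertion of Proposition~\ref{prop:families}, that block is bad, with $O(1)$ exceptions. Thus $C(X)\ll1+N+I(X)$, and
\[
 C(X)\ll(N+1)X^{\eps/2}+C\bigl((2X)^{1/2}\bigr).
\]
After $O(\log\log X)$ iterations the argument is bounded. The accumulated constant is a fixed power of $\log X$, which proves the lemma.
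\end{proof}

\section{The sequence of cuts}

We combine the two counts. The linear dependence on $N$ in the second assertion below is what prevents the cuts from multiplying.

\begin{proposition}[Collision bound]\label{prop:collisions}
Let $S$ be admissible with $N$ cuts, and let $\eps>0$.
\begin{enumerate}
\item There are $O((N+1)^{24}X^\eps)$ collisions of height at most $X$.
\item There are $O((N+1)X^\eps)$ collisions whose height $y$ is at most $X$ and which cross no cut $[n_i,b_i)$ with $n_i\geq y^{2/3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $L$ and $T$ from Lemma~\ref{lem:endpoints} with exponent $\eps/4$. Call a block \emph{wide} if its diameter exceeds $L$, and \emph{narrow} otherwise. By Lemma~\ref{lem:size}, we may apply Lemma~\ref{lem:endpoints} to each collision with $P=\varnothing$. A wide block has its endpoints in $T$, and a narrow block is determined up to $L+1$ choices by its product. Hence $O(|T|^4)=O((N+1)^{24}X^\eps)$ collisions contain a wide block. Of these, $O(X^\eps)$ cross no cut.

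Consider collisions of two narrow blocks. At most $O(N)$ of them cross a cut. If no cut is crossed and one block is not regular, its hull contains two holes whose difference is at most $L$ and is not $2$. Lemma~\ref{lem:close} bounds the number of such collisions by $O((N+1)X^\eps)$. If both blocks are regular, Proposition~\ref{prop:families} leaves $O(1)$ exceptions and family (a). That family cannot occur, since the element $(t+1)(t+2)$ of the later block would be a hole. This proves (1).

For (2), it remains to count collisions $(E,R)$ of height $y$ that cross a cut with $n_i<y^{2/3}$. By Lemma~\ref{lem:size}, the block crossing it is $E$, and $|E|\leq y^{2/5}$. Lemma~\ref{lem:holes}(2) gives $\max E\ll y^{2/3}$, so Lemma~\ref{lem:size} yields $|E|<\log^3X$. There are at most $N\log^6X$ such blocks $E$, each with at most $\log^3X$ partners.
\end{proof}

\begin{lemma}[Safe endpoints]\label{lem:safe}
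Let $S$ be admissible with $N$ cuts, and let $n$ be the least height of a collision of $A(S)$. Suppose that $[n,b)$ may be appended to $S$ as a new last cut, preserving admissibility, for every $b$ in $J=(n,n+n^{1/200}]$. Then, for every $\eps>0$, only $O((N+1)^{24}n^\eps)$ elements of $J$ are unsafe.
\end{lemma}

\begin{proof}
Put $X=n^{3/2}$, $A=A(S)$ and $A_b=A(S\cup[n,b))$. Take $L$ and $T$ from Lemma~\ref{lem:endpoints} for $S$ and $X$, with exponent $\eps/5$. We may assume that $n$ is large in terms of $L$, since otherwise $|J|\ll1$. By Lemma~\ref{lem:holes}(3), the sets $H_j$ for $A$ and $A_b$ agree up to $X$. Hence
\[
 A_b\cap[1,X]=\bigl(A\setminus[n,b)\bigr)\cap[1,X].
\]

Discard those $b\in J$ that are holes, those with $b\leq n+L$, and those within $\log^2n$ of the height of a collision of $A$. By \eqref{eq:local-holes} and Proposition~\ref{prop:collisions}(1), this discards $O((N+1)^{24}n^\eps)$ integers. Each remaining $b$ belongs to $A$. A collision of $A_b$ of height at most $X$ that does not cross $[n,b)$ is a collision of $A$. Its height is at least $n$, hence at least $b$, and hence greater than $b+\log^2n$.

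It therefore suffices to count the remaining $b$ that violate (S2). For such $b$, one block of a collision of $A_b$ has the form $P\cup Q$. Here $P$ is a block of $A$ ending at the predecessor of $n$, and $Q$ is a block of $A$ beginning at $b$. The other block $F$ is a block of $A$ with $|F|\geq2$, and
\[
 \Pi(P)\Pi(Q)=\Pi(F).
\]
Lemma~\ref{lem:size}, applied to $A_b$, shows that $P,Q,F$ are $X$-tame. So Lemma~\ref{lem:endpoints} applies, and we use the words wide and narrow as before.

If $Q$ is wide, then $b\in T$. Suppose that $Q$ is narrow. There are $O(1+|T|)$ choices for $P$. If $F$ is wide, there are at most $|T|^2$ choices for it, and $P,F$ determine $Q$ up to $O(1)$ choices. These cases give $O(1+|T|^3)$ values of $b$, which is acceptable.

Finally let both $Q$ and $F$ be narrow. Fix $P$ and one of the boundedly many pairs of shapes $Q=b+Q_0$, $F=x+F_0$, where $0\in Q_0\cap F_0$ and $Q_0,F_0\subseteq[0,L]$. The equation becomes
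\begin{equation}\label{eq:narrow}
 f(x)=c\,g(b),\qquad f(x)=\prod_{i\in F_0}(x+i),\quad g(b)=\prod_{i\in Q_0}(b+i),
\end{equation}
where $c=\Pi(P)\geq n/2$, $1\leq x\leq X$ and $b\in J$. We show that it has at most $L+1$ solutions.

Between the least and greatest solutions, \eqref{eq:narrow} defines a smooth increasing function $x=\psi(b)$ with values in $[1,X]$. For $t\geq1$, the first derivatives of $\log f(t)$ and $\log g(t)$ are $\asymp1/t$, and the second derivatives are $O(1/t^2)$. Differentiating $\log f(\psi(b))=\log c+\log g(b)$ twice gives
\[
 \psi'\ll\psi/n,\qquad \psi''\ll\psi/n^2\leq n^{-1/2}.
\]
Three solutions thus span a lattice triangle of area $O(n^{3/200-1/2})<1/2$, so all solutions lie on a line $x=\alpha b+\beta$. If there are more than $L+1$ of them, then $f(\alpha b+\beta)=c\,g(b)$ identically. The two polynomials then have the same degree $q$, with $2\leq q\leq L+1$, and $c=\alpha^q$. Comparing the distance between two roots on each side gives $|\alpha|\leq L$. Hence $n/2\leq c\leq L^{L+1}$, a contradiction. This last case therefore gives only $O(1+|T|)$ values of $b$.
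\end{proof}

\begin{lemma}[Contraction of scale]\label{lem:few}
Suppose that $S_1,\ldots,S_j$ have been constructed, and let $N(X)$ be the number of $i\leq j$ with $n_i\leq X$. Then $N(X)\ll X^\eps$ for every $\eps>0$, uniformly in $j$ and $Y$.
\end{lemma}

\begin{proof}
Let $X>Y$ and $l=N(X^{2/3})$. For each $i\leq j$ with $X^{2/3}<n_i\leq X$, choose a collision of $A(S_{i-1})$ of height $n_i$.

We claim that it crosses no cut $[n_m,b_m)$ with $n_m\geq n_i^{2/3}$. Otherwise, let $m<i$ be the index of the last cut crossed, so that $n_i\leq n_m^{3/2}$. By Lemma~\ref{lem:holes}(3), $S_m$ and $S_{i-1}$ have the same holes up to $n_i$. In this range $A(S_{i-1})$ is therefore obtained from $A(S_m)$ by deleting the later cuts, none of which meets the hull of either block. Our collision is thus a collision of $A(S_m)$ that has height at most $n_m^{3/2}$ and crosses $[n_m,b_m)$. This contradicts (S2).

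In particular, the collision crosses no cut of index greater than $l$. The sets $S_l$ and $S_{i-1}$ agree up to $X^{2/3}$, so they have the same holes up to $X$. As before, the collision is a collision of $A(S_l)$, and by the claim it is of the kind counted in Proposition~\ref{prop:collisions}(2). Different indices $i$ give different heights. Consequently
\[
 N(X)+1\ll X^\eps\bigl(N(X^{2/3})+1\bigr).
\]
Since $N(X)=0$ for $X\leq Y$, iteration gives $N(X)\ll X^{3\eps}(\log X)^{O(1)}$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}[Total length of the cuts]\label{prop:total}
For every sufficiently large $Y$, a safe integer exists at each stage of the construction. The set $S=\bigcup_iS_i$ satisfies $|S\cap(Y,X]|\ll X^\eps$ for every $\eps>0$, uniformly in $Y$, and $A(S)$ has no collision.
\end{proposition}

\begin{proof}
Assume inductively that stages $1,\ldots,j$ have been completed, that Lemma~\ref{lem:safe} applied at each of them, and that $b_i\leq n_i+n_i^{1/200}$ for $i\leq j$. Lemma~\ref{lem:few} gives $i\ll n_i^\eps$. All integers in $(n_i,b_i)$ are unsafe, so Lemma~\ref{lem:safe} gives $b_i-n_i\ll n_i^{25\eps}$. Therefore, for every $\eps>0$,
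\begin{equation}\label{eq:total}
 |S_j\cap(Y,X]|\ll X^{26\eps},
\end{equation}
with a constant independent of $j$ and $Y$.

Take $\eps=10^{-4}$. If $Y$ is large enough, \eqref{eq:total} gives $|S_j\cap(Y,X]|\leq X^{1/200}$ for all $X\geq Y$. Suppose that $A(S_j)$ has a collision, and let $n$ be the least height. When $j\geq1$, (S1) gives $n>b_j+\log^2n_j$. Appending a cut at $n$ of length at most $n^{1/200}$ thus preserves both conditions in \eqref{eq:admissible}. Lemma~\ref{lem:safe} applies, and $j\ll n^\eps$. So only $O(n^{1/400})$ integers of $(n,n+n^{1/200}]$ are unsafe. For large $Y$ a safe one exists, and the induction is complete.

Now \eqref{eq:total} holds for all $j$ and all $\eps$, which gives the bound for $S$. If the construction stops, $A(S)$ has no collision by definition. Otherwise $n_i\to\infty$, and below $n_i$ the set $A(S)$ agrees with $A(S_{i-1})$, which has no collision of height less than $n_i$.
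\end{proof}

It remains to relate the unrepresented integers to the omitted ones.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $a(X)=|A\cap[1,X]|$, and let $U(X)$ count the integers in $[2,X]$ that are not products of blocks. The number of $j$-element blocks with product at most $X$ lies between $a(X^{1/j})-j+1$ and $a(X^{1/j})$, and is zero for $j>\log_2X$. Since all the products are distinct,
\begin{equation}\label{eq:count}
 \sum_{j\geq1}a(X^{1/j})=\lfloor X\rfloor-1-U(X)+\Delta(X),\qquad
 0\leq\Delta(X)\leq\tfrac12(\log_2X)^2.
\end{equation}
This holds for all $X\geq1$. Subtract the same identity at $X^{1/2}$, and use the monotonicity of $U$. We obtain
\[
 \sum_{j\text{ odd}}a(X^{1/j})\leq X-X^{1/2}+O(\log^2X),
\]
which implies the first assertion.

Every integer greater than $1$ is uniquely of the form $m^j$ with $j\geq1$ and $m$ not a perfect power. The counting function $\lfloor X\rfloor-\cP(X)$ of the non-powers therefore satisfies the identity in \eqref{eq:count} with $U=\Delta=0$. Put $G(X)=|[1,X]\setminus A|-\cP(X)$, a function that vanishes on $[1,2)$. Subtraction gives
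\begin{equation}\label{eq:G}
 \sum_{j\geq1}G(X^{1/j})=U(X)-\Delta(X).
\end{equation}
If $G(X)<-(\log_2X)^2$ for all large $X$, then $G$ is bounded above, and the left side is at most $-(\log_2X)^2+O_A(\log X)$. This contradicts the bound for $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a sufficiently large $Y$, take $S$ from Proposition~\ref{prop:total}, and put $A=A(S)$. This set has no collision, so its blocks have distinct products. By \eqref{eq:complement}, every integer outside $S$ is such a product. Hence $U(X)\leq|S\cap[1,X]|\ll X^\eps$. M\"obius inversion of \eqref{eq:G} now gives
\[
 |[1,X]\setminus A|-\cP(X)
 =\sum_{j\leq\log_2X}\mu(j)\bigl(U(X^{1/j})-\Delta(X^{1/j})\bigr)\ll X^\eps. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
A set with at least two elements and distinct block products does not contain $1$. The upper bound is therefore the first assertion of Theorem~\ref{thm:lower}. For the lower bound, let $n$ be large and apply Proposition~\ref{prop:total} with $Y=\lfloor n^{1/2}\rfloor$. All holes exceed $n$, so $A(S)\cap[1,n]$ has at least $n-Y-O(n^\eps)$ elements.
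\end{proof}

\begin{thebibliography}{99}

\bibitem{BD}
N.~Bhardwaj and L.~van den Dries, \emph{On the Pila--Wilkie theorem}, Expo. Math. \textbf{40} (2022), 495--542; arXiv:2010.14046.

\bibitem{BT}
Yu.~F. Bilu and R.~F. Tichy, \emph{The Diophantine equation $f(x)=g(y)$}, Acta Arith. \textbf{95} (2000), 261--288.

\bibitem{BP}
E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{Chojecki}
P.~Chojecki, \emph{Distinct consecutive products}, arXiv:2609.17543 (2026).

\bibitem{DS}
L.~van den Dries and P.~Speissegger, \emph{The field of reals with multisummable series and the exponential function}, Proc. London Math. Soc. (3) \textbf{81} (2000), 513--565.

\bibitem{ErdosGraham}
P.~Erd\H{o}s and R.~L. Graham, \emph{Old and new problems and results in combinatorial number theory}, Monographies de L'Enseignement Math\'ematique \textbf{28}, Geneva, 1980.

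\bibitem{ES}
P.~Erd\H{o}s and J.~L. Selfridge, \emph{The product of consecutive integers is never a power}, Illinois J. Math. \textbf{19} (1975), 292--301.

\bibitem{Habsieger}
L.~Habsieger, \emph{Explicit bounds for the Diophantine equation $A!B!=C!$}, arXiv:1903.08370 (2019).

\bibitem{HT}
L.~Hajdu and R.~Tijdeman, \emph{The Diophantine equation $f(x)=g(y)$ for polynomials with simple rational roots}, arXiv:2204.12345 (2022).

\bibitem{Pila}
J.~Pila, \emph{On the algebraic points of a definable set}, Selecta Math. (N.S.) \textbf{15} (2009), 151--170.

\bibitem{PW}
J.~Pila and A.~J. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. \textbf{133} (2006), 591--616.

\end{thebibliography}

\end{document}
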